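\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open question}

\newcommand{\ones}{\mathbf{1}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\aD}{\alpha_n^{\Delta}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The feasibility threshold of large Lotka-Volterra ecosystems\\ on arbitrary regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ species with Lotka-Volterra dynamics, whose interactions are independent centered Gaussian variables of variance $1/(\alpha^2d)$ carried by the edges of a directed $d$-regular graph. The ecosystem is feasible when the solution of
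$$x=\ones+Mx$$
is positive, $M$ being the interaction matrix. Akjouj and Najim proved that feasibility appears at $\alpha\sim\sqrt{2\log n}$ if $d\propto n$, or if $d\ge\log n$ and the graph has a block structure. They asked whether this structure is needed.

We find the sharp threshold for every regular graph of every degree $1\le d\le n$, with no assumption on $\alpha$. It is equivalent to $\sqrt{2\log n}$ as soon as $d\to\infty$, which answers the question. For fixed $d$ it is given by a variational formula, and it exceeds $\sqrt{2\log n}$ by a constant factor if $d\ge2$ and there is no loop. For $d\to\infty$ we also compute the probability of feasibility inside the critical window. For $d\gg\log n$ the threshold is shown to hold for all sub-Gaussian interactions.

The main tool is a comparison, drawn from the Kac-Rice formula, between the linear system and a nonlinear equation driven by $n$ independent Gaussian variables.
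\end{abstract}

\section{Introduction}

\subsection*{Lotka-Volterra system and feasibility}
The abundances of $n$ interacting species with unit growth rates are commonly modelled by the Lotka-Volterra (LV) system
\begin{equation}\label{eq:LV}
\frac{dx_k(t)}{dt}=x_k(t)\Big(1-x_k(t)+\sum_{\ell\in[n]}M_{k\ell}\,x_\ell(t)\Big),\qquad k\in[n]=\{1,\dots,n\}.
\end{equation}
An equilibrium at which all species are present is called \emph{feasible}. It is a componentwise positive solution of
\begin{equation}\label{eq:lin}
x=\ones+Mx .
\end{equation}

Since May \cite{May}, large ecosystems have been studied by drawing $M$ at random. Let $M=A/(\alpha\sqrt n)$, where $A$ has i.i.d.\ $\mathcal N(0,1)$ entries. Dougoud et al.\ \cite{Dou} showed that feasibility is unlikely at constant $\alpha$. For $\alpha=\alpha_n\to\infty$, Bizeul and Najim \cite{BN} located a sharp transition at
$$\alpha_n^*=\sqrt{2\log n},$$
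and Clenet, El Ferchichi and Najim \cite{CEN} extended it to pairwise correlated entries. Bizeul and Najim also gave a heuristic for the probability of feasibility at $\alpha_n=\alpha_n^*$. More recently, Jacquod \cite{Jac} derived a binomial law for the number of negative components by a perturbative computation.

\subsection*{Sparse foodwebs}
We work with the sparse model of Akjouj and Najim \cite{AN}. Let $\Delta=\Delta_n$ be a deterministic $n\times n$ matrix of zeros and ones, with $d=d_n$ ones in every row and every column. It is the adjacency matrix of a directed $d$-regular graph, in which loops are allowed. With $\circ$ the entrywise product, set
\begin{equation}\label{eq:model}
M=\frac{\Delta\circ A}{\alpha_n\sqrt d}.
\end{equation}
The determinant of $I-M$ and the components of $(I-M)^{-1}\ones$ are rational functions of $A$ equal to $1$ at $A=0$. Hence \eqref{eq:lin} almost surely has a unique solution $x$, and no component of $x$ vanishes.

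The main theorem of \cite{AN} establishes the transition at $\alpha_n^*$, for $\alpha_n\to\infty$, in two cases. In Model (A), $d\ge\log n$ and $\Delta$ is a permutation matrix of $d\times d$ blocks of ones. In Model (B), $d/n$ has a positive limit. The case of a general graph with $d\ge\log n$ is stated there as an open question, and we know of no later solution. Hachem \cite{Hac} treats sparse variance profiles, but his results concern the empirical distribution of the abundances, which does not detect feasibility.

\subsection*{Feasibility results}
Put $S=\Delta/d$. For $y\in\R^n$ define
$$
\sigma_i(y)=\Big(\sum_jS_{ij}y_j^2\Big)^{1/2},\qquad \zeta_i(y)=\frac{y_i-1}{\sigma_i(y)},
$$
the latter on the open set $\Omega=\{y:\sigma_i(y)>0\text{ for all }i\}$. The \emph{extinction cost} of species $k$ is
\begin{equation}\label{eq:cost}
c_k=\inf\Big\{\sum_i\zeta_i(y)^2:\ y\in\Omega,\ y_k\le0\Big\}.
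\end{equation}
It depends only on the graph, and lies in $[1/2,3/2]$ by Lemma \ref{lem:cost} below. For $n\ge2$, let $\aD$ be the positive solution of
\begin{equation}\label{eq:threshold}
\sum_{k\in[n]}\exp\big(-c_k(\aD)^2/2\big)=1 .
\end{equation}

\begin{theorem}[Threshold]\label{th:main}
Let $\Delta_n$ be any $d_n$-regular graphs, $1\le d_n\le n$, let $(\alpha_n)$ be any positive sequence, and let $\varepsilon>0$.
\begin{enumerate}
\item If $\alpha_n\le(1-\varepsilon)\aD$ for all large $n$, then $\PP\{\min_kx_k>0\}\to0$.
\item If $\alpha_n\ge(1+\varepsilon)\aD$ for all large $n$, then $\PP\{\min_kx_k>0\}\to1$.
\item One has
$$1-\frac2{d^2}\ \le\ \frac{(\aD)^2}{2\log n}\ \le\ 1+\frac1d .$$
If $d\ge2$ and the graph has no loop, the lower bound improves to $1+\frac1{d+4}$.
\end{enumerate}
\end{theorem}

The next result describes the transition from the inside. We write $\overline\Phi$ for the upper tail of $\mathcal N(0,1)$.

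\begin{theorem}[Critical window]\label{th:window}
Assume that $d_n\to\infty$ and set $\Lambda_n=\sqrt e\,\sum_k\overline\Phi(\alpha_n\sqrt{c_k})$.
\begin{enumerate}
\item For any positive sequence $(\alpha_n)$, $\ \PP\{\min_kx_k>0\}=e^{-\Lambda_n}+o(1)$.
\item If $\alpha_n\sim\alpha_n^*$, there is $\lambda_n\sim\Lambda_n$ such that the law of $\#\{k:x_k\le0\}$ is within $n^{-1/4+o(1)}$ of the Poisson law of mean $\lambda_n$, in total variation.
\end{enumerate}
\end{theorem}

The following theorem is the only one in which the entries of $A$ are not assumed Gaussian.

\begin{theorem}[Universality]\label{th:univ}
Let the entries of $A$ be i.i.d.\ with a fixed centered sub-Gaussian law of variance one. Assume that $d_n\ge\log n$ and $\alpha_n\to\infty$, and put $Y_k=d^{-1/2}\sum_j\Delta_{kj}A_{kj}$. Then $I-M$ is invertible with probability tending to one, and
\begin{equation}\label{eq:univ}
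\max_k|\alpha_n(x_k-1)-Y_k|=o_P(\sqrt{\log n}).
\end{equation}
If moreover $d_n/\log n\to\infty$, items 1 and 2 of Theorem \ref{th:main} hold with $\alpha_n^*$ in place of $\aD$.
\end{theorem}

\subsubsection*{Remarks}
\begin{enumerate}
\item By Theorem \ref{th:main}, the transition occurs at $\alpha_n^*$ on every graph with $d_n\to\infty$, however slowly. This settles the question of \cite{AN}. The range is optimal: for loopless graphs with $d_n\ge2$, one has $\aD\sim\alpha_n^*$ \emph{if and only if} $d_n\to\infty$.

\item Lemma \ref{lem:cost} gives $c_k=1-(1-\Delta_{kk})/d+O(d^{-2})$. Suppose that $d\gg\sqrt{\log n}$, that the graph has $\ell_n$ loops, and that for a fixed $t\in\R$
$$
\alpha_n^2=2\log\big(\ell_n+(n-\ell_n)\,n^{1/d}\big)-\log(4\pi\log n)+1+2t .
$$
Then $\Lambda_n\to e^{-t}$, and the probability of feasibility tends to $\exp(-e^{-t})$. In particular, sparsity shifts the window when $d\asymp\log n$.

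\item If $d\gg\log n$ and $\alpha_n=\alpha_n^*$, Theorem \ref{th:window} shows that feasibility fails with probability equivalent to $\sqrt{e/(4\pi\log n)}$. This proves the leading term of the heuristic in \cite{BN}.

\item Universality fails for $d=\lceil\log n\rceil$. With random signs as entries, $|Y_k|\le\sqrt d$, so \eqref{eq:univ} gives feasibility already at $\alpha_n=1.1\sqrt{\log n}$.
\end{enumerate}

\subsection*{Stability results}
An equilibrium of \eqref{eq:LV} is \emph{globally stable} if it is stable and attracts every positive orbit. In \cite{AN}, global stability is obtained for $d\ge\log n$. Above the threshold, this restriction can be removed.

\begin{proposition}\label{prop:stab}
Under the assumptions of item 2 of Theorem \ref{th:main}, $x$ is a feasible and globally stable equilibrium with probability tending to one.
\end{proposition}

\subsection*{Notations}
Products, powers, absolute values and inequalities of vectors are taken componentwise, so that $\sigma(y)=(Sy^2)^{1/2}$. For a matrix $B$, $|B|=(|B_{ij}|)$. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, $(e_k)$ for the canonical basis, and $\I_k=\{j:\Delta_{kj}=1\}$. Each $\sigma_i$ is a seminorm with $\sigma_i(\ones)=1$ and $\sigma_i(v)\le\|v\|/\sqrt d$. The letter $C$ denotes a constant that may change from line to line. Estimates are claimed for $n$ large, and ``w.h.p.''\ means with probability tending to one. The index $n$ is often omitted.

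\subsection*{Organization of the paper}
Section \ref{sec:cavity} presents the comparison principle and the plan of the proof. Theorem \ref{th:main} is proved in Section \ref{sec:growing} for growing degree and in Section \ref{sec:fixed} for fixed degree. Section \ref{sec:window} contains the proof of Theorem \ref{th:window}, and Section \ref{sec:univ} those of Theorem \ref{th:univ} and Proposition \ref{prop:stab}. Section \ref{sec:conclusion} lists what remains open. The costs $c_k$ are estimated in Appendix \ref{app:cost}.

\section{A cavity equation and strategy of proof}\label{sec:cavity}

\subsection{Comparison with the cavity equation}
Let $Z$ be a standard Gaussian vector of $\R^n$. If the $i$-th row of $M$ were independent of $x$, then $(Mx)_i$ would be distributed as $Z_i\sigma_i(x)/\alpha$. This suggests the equation
\begin{equation}\label{eq:cavity}
y=\ones+z\,\sigma(y),\qquad z=Z/\alpha,
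\end{equation}
which on $\Omega$ reads $\zeta(y)=z$. Equations of this kind come from the cavity method of statistical physics, see Bunin \cite{Bun}. We show that \eqref{eq:cavity} governs the law of $x$ for every finite $n$ and every graph. We use the Kac-Rice formula, which Ros et al.\ \cite{Ros} applied to count the equilibria of dense LV systems.

For $y\in\Omega$, define a matrix supported on the edges of $\Delta$ by
$$\overline M(y)_{ij}=\frac{(y_i-1)S_{ij}y_j}{\sigma_i(y)^2}.$$
Direct computation gives
\begin{equation}\label{eq:Mbar}
y=\ones+\overline M(y)y,\qquad d\,\|\overline M(y)\|_F^2=\|\zeta(y)\|^2,\qquad D\zeta(y)=\diag(\sigma(y))^{-1}\big(I-\overline M(y)\big).
\end{equation}

\begin{proposition}\label{prop:comp}
For every Borel set $B\subset\Omega$,
$$\PP\{x\in B\}\ \ge\ \E\,\#\{y\in B:\zeta(y)=Z/\alpha\}.$$
Consequently, if $\G\subset\R^n$ is a Borel set and $y:\G\to\Omega$ is a Borel map with $\zeta(y(z))=z$, then for every Borel set $B\subset\R^n$,
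\begin{equation}\label{eq:coupling}
0\ \le\ \PP\{x\in B\}-\PP\{Z/\alpha\in\G,\ y(Z/\alpha)\in B\}\ \le\ \PP\{Z/\alpha\notin\G\}.
\end{equation}
\end{proposition}

\begin{proof}
We recall the Kac-Rice formula \cite[Theorem 6.2]{AW}. Let $X:\Omega\to\R^n$ be a Gaussian field with $C^1$ paths, such that each $X(y)$ has a density $p_y$. Assume that, almost surely, $DX$ is invertible at every solution of $X(y)=\ones$. Then the expected number of solutions in $B$ is
$$\int_Bp_y(\ones)\,\E\big(|\det DX(y)|\ \big|\ X(y)=\ones\big)\,dy .$$

This applies to $X(y)=y-My$, for which the expected number is $\PP\{x\in B\}$. If $\gamma$ denotes the density of $Z/\alpha$, then $p_y(\ones)=\gamma(\zeta(y))/\prod_i\sigma_i(y)$. Given $X(y)=\ones$, the rows of $M$ are still independent, and the mean of $M$ is $\overline M(y)$. As the determinant is linear in each row,
$$
\E\big(|\det(I-M)|\ \big|\ X(y)=\ones\big)\ \ge\ \big|\det(I-\overline M(y))\big| .
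$$
By \eqref{eq:Mbar}, $\PP\{x\in B\}\ge\int_B\gamma(\zeta(y))\,|\det D\zeta(y)|\,dy$, and the area formula gives the first claim. The lower bound in \eqref{eq:coupling} follows. The upper bound is the lower bound for the complement of $B$.
\end{proof}

\subsection{Strategy of proof}
Item 3 of Theorem \ref{th:main} is an immediate consequence of \eqref{eq:threshold} and of the following lemma, proved in Appendix \ref{app:cost}.

\begin{lemma}\label{lem:cost}
For every $k$, $\ \frac d{d+1}\le c_k\le\min(d,\frac32)$. If $\Delta_{kk}=0$ and $d\ge2$, then $c_k\le1-\frac1{d+5}$. If $\Delta_{kk}=1$, then $|c_k-1|\le2/d^2$, and $c_k=1$ when $d=1$.
\end{lemma}

Set $\beta_n=\sqrt{\log n}/20$. By extracting subsequences, it suffices to prove items 1 and 2 in three regimes.
\begin{itemize}
\item[-] If $d\to\infty$ and $\alpha\ge\beta_n$, equation \eqref{eq:cavity} is solved by contraction.
\item[-] If $d\to\infty$ and $\alpha\le\beta_n$, the Neumann series of $M$ may diverge. We show that it is much more likely to have exactly one negative component than none.
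\item[-] If $d$ is constant, feasibility is decided by large deviations in balls of bounded radius.
\end{itemize}

\section{Proof of Theorem \ref{th:main} for growing degree}\label{sec:growing}

In this section $d\to\infty$, so that $\aD\sim\alpha_n^*$.

\subsection{Step 1: Solving the cavity equation}
Let
$$
\eta=200\big(d^{-1/4}+(\log n)^{-1/2}\big)\to0,\qquad \G=\{z\in\R^n:\ |z|\le200\cdot\ones,\ Sz^4\le\eta^4\ones\}.
$$
The set $\G$ is compact and convex, and is stable under setting a coordinate to zero. The Euclidean ball of radius $2$ lies in the interior of $\frac12\G$. By H\"older's inequality, for $z\in\G$ and $u\ge0$,
\begin{equation}\label{eq:holder}
\sigma(z)\le\eta\ones,\qquad S(|z|u)\le\eta\,(Su^{4/3})^{3/4}\le\eta\,(Su^2)^{1/2}.
\end{equation}
Each $(SZ^4)_i^{1/4}$ is a $d^{-1/4}$-Lipschitz function of $Z$, with mean at most $3^{1/4}$. Gaussian concentration \cite[Theorem 5.6]{BLM} and a union bound therefore give
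\begin{equation}\label{eq:good}
\PP\{Z/\alpha\notin\tfrac12\G\}\le n^{-11}\qquad\text{if }\alpha\ge\beta_n .
\end{equation}

We shall also need the equation in which species $k$ is removed.

\begin{lemma}\label{lem:fixed}
Let $\chi=\ones$ or $\chi=\ones-e_k$, and let $z\in\G$. The equation $y=\chi(\ones+z\sigma(y))$ has a unique solution. It is smooth in $z$, and $s=\sigma(y)$ satisfies $\|s-\ones\|_\infty\le3\eta$. In particular $y\in\Omega$ and $\|y\|_\infty\le C$.

Write $(y,s)$ for the solution with $\chi=\ones$, and $(y^{(k)},s^{(k)})$ for the one with $\chi=\ones-e_k$, which does not depend on $z_k$. Then
\begin{equation}\label{eq:sign}
y_k\le0\quad\Longleftrightarrow\quad z_k\le-1/s^{(k)}_k .
\end{equation}
\end{lemma}

\begin{proof}
Solutions correspond to fixed points of $\Psi(s)=\sigma(\chi(\ones+zs))$. By \eqref{eq:holder}, $\Psi$ is $\eta$-Lipschitz for $\|\cdot\|_\infty$, and $\|\Psi(\ones)-\ones\|_\infty\le d^{-1/2}+\eta\le2\eta$. This gives existence, uniqueness and the bound on $s$. Smoothness follows from the implicit function theorem.

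The vector $y-y^{(k)}$ has $k$-th coordinate $y_k$, and coincides with $z(s-s^{(k)})$ elsewhere. Hence
$$\|s-s^{(k)}\|_\infty\le d^{-1/2}|y_k|+\eta\|s-s^{(k)}\|_\infty ,$$
so that
$$
\big|y_k-(1+z_ks_k^{(k)})\big|=|z_k|\,|s_k-s_k^{(k)}|\le400\,d^{-1/2}|y_k|\le|y_k|/2 .
$$
Thus $y_k$ and $1+z_ks_k^{(k)}$ have the same sign.
\end{proof}

\subsection{Step 2: The case $\alpha\ge\beta_n$}
By \eqref{eq:coupling} and \eqref{eq:good}, we may replace $x$ by $y(Z/\alpha)$. Its components are $1+s_kZ_k/\alpha$, with $|s_k-1|\le3\eta$. So it is positive if $\min_kZ_k>-\alpha/(1+3\eta)$, and it is not if $\min_kZ_k\le-\alpha/(1-3\eta)$. Since $\min_kZ_k/\alpha_n^*\to-1$ in probability, items 1 and 2 follow.

\subsection{Step 3: The case $\alpha\le\beta_n$}
Let $\mathcal F=\{x>0\}$. We must prove that $\PP(\mathcal F)\to0$.

Fix $k$, and let $m\in\R^{\I_k}$ be the $k$-th row of $M$. Almost surely, the solutions of the equations of \eqref{eq:lin} other than the $k$-th form a line $\{v+tu:t\in\R\}$, with $v_k=0$ and $u_k=1$. The vector $v$ depends only on the submatrix of $M$ obtained by deleting row and column $k$. Given this submatrix, $u-e_k$ is a linear function of the off-diagonal entries of column $k$. With $b=1-m\cdot u$, we have
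$$x=v+x_ku,\qquad x_k=(1+m\cdot v)/b .$$
Let $\langle a,a'\rangle=\sum_jS_{kj}a_ja_j'$ be the scalar product associated with $\sigma_k$, and set
$$
J_k=1-\frac{2\langle x,u\rangle}{b\,\sigma_k(x)^2},\qquad \xi_k=\alpha\,\zeta_k(x).
$$

\begin{lemma}\label{lem:switch}
One has $\ \E\big[1_{\mathcal F}\sum_k|J_k|\exp\big(-2\alpha^2x_k/\sigma_k(x)^2\big)\big]\le1$.
\end{lemma}

\begin{proof}
Condition on all rows but the $k$-th. Let $\psi(t)$ be the restriction to $\I_k$ of the vector $2(v+tu)/(d\,\sigma_k(v+tu)^2)$, so that $\psi(t)\cdot(v+tu)=2$. On the open set of rows $m$ such that $b\neq0$ and $x>0$, consider the map
$$T(m)=m+\psi(x_k).$$
If $M'$ is $M$ with row $k$ replaced by $T(m)$, then $(I-M')x=\ones-2e_k$.

The gradient of $m\mapsto x_k$ is the restriction of $x/b$, and $\psi'(x_k)\cdot x=-\psi(x_k)\cdot u$. Therefore
$$\det DT(m)=1-\psi(x_k)\cdot u/b=J_k,\qquad 1-T(m)\cdot u=bJ_k .$$
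Where $J_k\ne0$, the second identity shows that $I-M'$ is invertible. Then $T(m)$ determines $x$, hence $m$, so $T$ is injective on $\{J_k\neq0\}$.

The density of $m$ is proportional to $e^{-\alpha^2d\|m\|^2/2}$. Since $m\cdot x=x_k-1$, we have $d\|T(m)\|^2-d\|m\|^2=4x_k/\sigma_k(x)^2$. The change of variables $T$ thus gives
$$
\E\big[1_{\mathcal F}|J_k|\,e^{-2\alpha^2x_k/\sigma_k(x)^2}\big]\le\PP\{(I-M)^{-1}(\ones-2e_k)>0\}.
$$
Let $D_k=\diag(\ones-2e_k)$. As $D_kMD_k$ has the law of $M$, the right-hand side equals $\PP\{D_kx>0\}$. The events $\{D_kx>0\}$, $k\in[n]$, are disjoint.
\end{proof}

\begin{lemma}\label{lem:anti}
Uniformly in $k$, $\ \PP\{|\xi_k|>\beta_n\}\to0$ and $\PP\{|J_k|<n^{-2/3}\}\to0$.
\end{lemma}

\begin{proof}
We work in $\R^{\I_k}$ with the scalar product $\langle\cdot,\cdot\rangle$, whose norm is written $|\cdot|$ in this proof. Then $m\cdot a=\langle g,a\rangle/\alpha$, where $g$ is a standard Gaussian vector of this space, independent of $(u,v)$. Since $x$ lies in the span of $u$ and $v$, the variable $\xi_k=\langle g,x\rangle/|x|$ is bounded in absolute value by the norm of the projection of $g$ on this span. Hence $\PP\{|\xi_k|>\beta_n\}\le e^{-\beta_n^2/2}$.

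Next, $bx=u+v+r$ with $r=(m\cdot v)u-(m\cdot u)v$. Thus $J_k=P_1/P_2$, where
$$P_1=|v+r|^2-|u|^2,\qquad P_2=|u+v+r|^2>0\quad\text{a.s.}$$
Let $\omega=(|u|^2|v|^2-\langle u,v\rangle^2)^{1/2}/\alpha$. Given $(u,v)$, the vector $r$ is $\omega$ times a standard Gaussian vector of the plane spanned by $u$ and $v$, and $r=0$ if these are collinear.

From now on, condition on the submatrix without row and column $k$. Then $v$ is fixed, and $P_1$ is a polynomial of degree at most $4$ in independent standard Gaussian variables. Computing its mean and variance given $u$, we get
$$
\nu^2:=\E P_1^2=\E\big(|v|^2-|u|^2+2\omega^2\big)^2+\E\big(4\omega^2|v|^2+4\omega^4\big).
$$
In particular $\|2\omega^2\|_{L^2}\le\nu$ and $\big\||v|^2-|u|^2\big\|_{L^2}\le2\nu$. We distinguish two cases.
\begin{itemize}
\item[-] If $\Delta_{kk}=0$, then $|u|^2$ is a nonnegative quadratic form in $d$ standard Gaussian variables. Its mean is at most $\sqrt{d/2}$ times its standard deviation, so $\E|u|^2\le\sqrt{2d}\,\nu$.
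\item[-] If $\Delta_{kk}=1$, then $u_k=1$ and $v_k=0$ give $\omega\ge|v|/(\alpha\sqrt d)$, so $|v|^2\le\alpha\sqrt d\,\nu/2$.
\end{itemize}
As $|v|^2$ and $\E|u|^2$ differ by at most $2\nu$, in both cases
$$\E P_2=\E|u+v|^2+2\,\E\omega^2\le C(1+\alpha)\sqrt d\,\nu .$$
In particular $\nu>0$. By the Carbery-Wright inequality \cite[Theorem 8]{CW}, a nonzero Gaussian polynomial $P$ of degree at most $4$ satisfies $\PP\{|P|\le\theta\|P\|_{L^2}\}\le C\theta^{1/4}$, with $C$ absolute. Taking $\theta=n^{-1/12}$ and using Markov's inequality,
$$
\PP\{|J_k|<n^{-2/3}\}\le\PP\{|P_1|\le\theta\nu\}+\PP\{P_2\ge n^{7/12}\nu\}\le Cn^{-1/48}+C(1+\beta_n)\,n^{-1/12}.\qedhere
$$
\end{proof}

We can now conclude. At least $n/3$ indices satisfy
\begin{equation}\label{eq:either}
x_k<1/2\qquad\text{or}\qquad\sigma_k(x)\ge1/4 .
\end{equation}
Indeed, suppose that fewer than $n/2$ indices have $x_k<1/2$, and let $f_k=\sum_jS_{kj}1_{\{x_j\ge1/2\}}\in[0,1]$. Since $S$ is doubly stochastic, $f$ has average at least $1/2$. So $f_k\ge1/4$ for at least $n/3$ indices, and for those $\sigma_k(x)^2\ge f_k/4\ge1/16$.

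By Lemma \ref{lem:anti} and Markov's inequality, w.h.p.\ at least $n/6$ indices satisfy \eqref{eq:either}, $|\xi_k|\le\beta_n$ and $|J_k|\ge n^{-2/3}$. For such an index, $\tau_k=\alpha/\sigma_k(x)$ is at most $4\beta_n$; in the first case of \eqref{eq:either}, this is because $\tau_k=\xi_k/(x_k-1)$. Hence
$$\alpha^2x_k/\sigma_k(x)^2=\tau_k^2+\tau_k\xi_k\le20\beta_n^2 .$$
The sum in Lemma \ref{lem:switch} is therefore w.h.p.\ at least $\frac16n^{1/3}e^{-40\beta_n^2}=\frac16n^{7/30}$. This forces $\PP(\mathcal F)\to0$. \qed

\section{Proof of Theorem \ref{th:main} for fixed degree}\label{sec:fixed}

In this section $d$ is constant, and the constants $c,C>0$ may depend on $d$ and $\varepsilon$, but not on the graph. For an integer $L$ to be chosen, let $V_k$ be the set of vertices reachable from $k$ in at most $L$ steps. Its size, and the number of sets $V_j$ that it meets, are bounded in terms of $d$ and $L$.

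\subsection{Step 1: Two deterministic lemmas}
Let $B$ be supported on the edges of $\Delta$, with $\|B\|_F<1$. Since $\||B|\ones\|\le\sqrt d\,\|B\|_F$,
\begin{equation}\label{eq:powers}
(|B|^\ell\ones)_k\le\sqrt d\,\|B\|_F^\ell\qquad(\ell\ge1).
\end{equation}
Let $Q=(I-B)^{-1}$, let $B_0$ be $B$ with column $k$ set to zero, and let $g_k(B)=\sum_{\ell\ge0}(B_0^\ell\ones)_k$. Notice that $g_k(B)-1$ is linear in the $k$-th row of $B$. We have
\begin{equation}\label{eq:invasion}
(Q\ones)_k=Q_{kk}\,g_k(B),\qquad Q_{kk}\ge1/2 .
\end{equation}
Indeed, $w=(I-B_0)^{-1}\ones$ satisfies $(I-B)(w-w_ke_k)=\ones-w_ke_k$, which gives the identity. The inequality follows from $\|Qe_k-e_k\|=\|BQe_k\|\le\|Qe_k\|$.

\begin{lemma}\label{lem:cheap}
Let $\theta\in(0,1)$. If $B$ is supported on the edges of $\Delta$ and $d\|B\|_F^2\le\theta^2c_k$, then $((I-B)^{-1}\ones)_k\ge(1-\theta)/2$.
\end{lemma}

\begin{proof}
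Suppose first only that $d\|B\|_F^2<c_k$. Then $\|B\|_F<1$, because $c_k\le d$. For a dense set of such matrices, $y=(I-B)^{-1}\ones$ belongs to $\Omega$. The Cauchy-Schwarz inequality applied to each row of $y-\ones=By$ gives $\|\zeta(y)\|^2\le d\|B\|_F^2<c_k$, so $y_k>0$. By continuity and \eqref{eq:invasion}, $g_k(B)\ge0$ whenever $d\|B\|_F^2<c_k$.

For $B$ as in the statement, apply this after multiplying row $k$ by $t\in[1,1/\theta)$. We get $1+t(g_k(B)-1)\ge0$, hence $g_k(B)\ge1-\theta$, and we conclude by \eqref{eq:invasion}.
\end{proof}

\begin{lemma}\label{lem:certif}
For $\delta\in(0,1)$ there is $L=L(d,\delta)$ with the following property. If $\I_k\ne\{k\}$, there is a nonnegative matrix $B$, supported on the edges of $\Delta$ and with zero $k$-th column, such that
$$d\|B\|_F^2\le(1+\delta)^2(c_k+2\delta),\qquad\sum_{\ell=1}^L(B^\ell\ones)_k\ge1 .$$
\end{lemma}

\begin{proof}
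If $c_k\ge d-2\delta$, take $B=e_ke_j^\tran$ with $j\in\I_k\setminus\{k\}$. Otherwise choose $y\in\Omega$ with $y_k\le0$ and $\|\zeta(y)\|^2\le c_k+\delta\le d-\delta$. By \eqref{eq:Mbar} and \eqref{eq:invasion}, $g_k(\overline M(y))\le0$. Hence $B'=|\overline M(y)_0|$ satisfies $\sum_{\ell\ge1}((B')^\ell\ones)_k\ge1$. By \eqref{eq:powers}, the $\ell$-th term is at most $\sqrt d\,(1-\delta/d)^{\ell/2}$. For some $L(d,\delta)$, the first $L$ terms thus add up to at least $1/(1+\delta)$. Take $B=(1+\delta)B'$.
\end{proof}

\subsection{Step 2: Above the threshold}
Let $\alpha\ge(1+\varepsilon)\aD$ and $\theta=(1+\varepsilon)^{-1/2}$. Choose $L$ such that $3d\theta^L/(1-\theta)<(1-\theta)/2$; in particular $\sqrt d\,\theta^L\le1/2$. Let $M^{[k]}$ be $M$ with the rows outside $V_k$ set to zero. The variable $\alpha^2d\|M^{[k]}\|_F^2$ is chi-square with a bounded number of degrees of freedom, and $\theta^2\alpha^2\ge(1+\varepsilon)(\aD)^2$. Using \eqref{eq:threshold} and $c_k\ge1/2$,
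$$
\sum_k\PP\{d\|M^{[k]}\|_F^2>\theta^2c_k\}\le C\sum_ke^{-(1+\varepsilon/2)c_k(\aD)^2/2}\le Ce^{-\varepsilon(\aD)^2/8}\to0 .
$$

Suppose that none of these events occurs. Then $\|M^{[k]}\|_F\le\theta$ for all $k$. For $\ell\le L$, the $k$-th rows of $M^\ell$ and $|M|^\ell$ do not change if $M$ is replaced by $M^{[k]}$. By \eqref{eq:powers}, the operator norm of $|M|^\ell$ on $\ell^\infty$ is at most $\sqrt d\,\theta^\ell$ for $\ell\le L$. By submultiplicativity,
\begin{equation}\label{eq:neumann}
\sum_{\ell\ge L}\big\||M|^\ell\ones\big\|_\infty\le\frac{2d\,\theta^L}{1-\theta}.
\end{equation}
Comparing the two Neumann series, we see that $x_k$ differs from $((I-M^{[k]})^{-1}\ones)_k$ by at most $3d\theta^L/(1-\theta)$. Lemma \ref{lem:cheap} then gives $x_k>0$ for every $k$.

\subsection{Step 3: Below the threshold}
Let $\alpha\le(1-\varepsilon)\aD$. Choose $\delta\in(0,1)$ such that $(1+\delta)^3(1+4\delta)(1-\varepsilon)\le1$, and take $L$ from Lemma \ref{lem:certif}. If $\I_k\neq\{k\}$, let $B$ be the matrix given by that lemma, and let $E_k$ be the event
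$$
M_{kj}\le-B_{kj}\quad(j\in\I_k),\qquad M_{ij}\ge B_{ij}\quad(i\in V_k\setminus\{k\},\ j\in\I_i).
$$
This event excludes feasibility. Indeed, if $E_k$ holds and $x>0$, then $x_i\ge1+(Bx)_i$ for $i\in V_k\setminus\{k\}$. For $1\le\ell\le L$, the $k$-th row of $B^\ell$ is supported in this set, so $(B^\ell x)_k\ge(B^\ell\ones)_k+(B^{\ell+1}x)_k$. Summing over $\ell$ gives $(Bx)_k\ge1$. Then $x_k\le1-(Bx)_k\le0$, a contradiction.

If $\I_k=\{k\}$, then $d=c_k=1$, and we let $E_k=\{M_{kk}>1\}$, on which $x_k<0$.

In both cases $E_k$ is an intersection of a bounded number of independent Gaussian tail events. Since $\overline\Phi(t)\ge c\,e^{-(1+\delta)t^2/2}$ for $t\ge0$,
$$
\PP(E_k)\ge c\,e^{-(1+\delta)^3(c_k+2\delta)\alpha^2/2}\ge c\,e^{-(1-\varepsilon)c_k(\aD)^2/2}.
$$
By \eqref{eq:threshold}, $\sum_k\PP(E_k)\ge c\,e^{\varepsilon(\aD)^2/4}\to\infty$. Partition $[n]$ into a bounded number of classes, within each of which the sets $V_k$ are disjoint. The events $E_k$ of a class are independent, and the largest of the class sums of $\PP(E_k)$ tends to infinity. So w.h.p.\ some $E_k$ occurs. This completes the proof of Theorem \ref{th:main}. \qed

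\section{Proof of Theorem \ref{th:window}}\label{sec:window}

It suffices to prove item 2. Indeed, along a subsequence we may assume that $\alpha_n/\alpha_n^*$ converges in $[0,\infty]$. If the limit is $1$, item 1 follows from item 2. Otherwise $\Lambda_n$ tends to $\infty$ or to $0$, and item 1 follows from Theorem \ref{th:main}.

Assume then that $\alpha\sim\alpha_n^*$, and keep the notations of Lemma \ref{lem:fixed}. Let $z^{k}$ be $Z/\alpha$ with its $k$-th coordinate set to zero. Define
$$h_k=\alpha/s^{(k)}_k(z^{k})\ \text{ if }z^k\in\G,\qquad h_k=\alpha\ \text{ otherwise.}$$
The variable $h_k$ does not depend on $Z_k$. Put
$$X_k=1_{\{Z_k\le-h_k\}},\qquad N=\sum_kX_k,\qquad\pi_k=\overline\Phi(h_k),\qquad\lambda=\E N=\sum_k\E\pi_k .$$
By \eqref{eq:coupling}, \eqref{eq:good} and \eqref{eq:sign}, the laws of $N$ and $\#\{k:x_k\le0\}$ are within $2n^{-11}$ in total variation. We show that $N$ is nearly Poisson, then that $\lambda\sim\Lambda_n$.

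\subsection{Step 1: Poisson approximation}

\begin{lemma}\label{lem:infl}
If $z,z'\in\G$ differ only in coordinate $k$, then $\sum_j|s_j^{(j)}(z)-s_j^{(j)}(z')|\le Cn^{1/4}$.
\end{lemma}

\begin{proof}
Fix $j$, and let $\delta=|s^{(j)}(z)-s^{(j)}(z')|\in\R^n$. We have $|y^{(j)}(z)-y^{(j)}(z')|\le Ce_k+|z|\delta$. Since $(s^{(j)})^2=S(y^{(j)})^2$, the bounds of Lemma \ref{lem:fixed} and \eqref{eq:holder} give
$$\delta\le CSe_k+C\eta\,(S\delta^{4/3})^{3/4},\qquad\text{hence}\qquad\delta^{4/3}\le CSe_k+\tfrac12S\delta^{4/3}.$$
Iterating, $\delta^{4/3}\le CRe_k$, where $R=\sum_{\ell\ge1}2^{-\ell}S^\ell$ is doubly stochastic and does not depend on $j$. Thus $\delta_j\le CR_{jk}^{3/4}$, and $\sum_jR_{jk}^{3/4}\le n^{1/4}$ by H\"older's inequality.
\end{proof}

Let $Z'$ be an independent copy of $Z$. A superscript $[k]$ indicates that $Z_k$ has been replaced by $Z_k'$. Let $H_k=\sum_j|h_j-h_j^{[k]}|$. We always have $H_k\le C\alpha n$, and by Lemma \ref{lem:infl}, $H_k\le C\alpha n^{1/4}$ outside an event of probability $2n^{-11}$.

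All the $h_j$ are at least $a=\alpha/(1+3\eta)$. Let $q=n^{-1+o(1)}$ be the standard Gaussian density at $a$. On $[a,\infty)$, the function $\overline\Phi$ is bounded by $q$ and is $q$-Lipschitz. The Efron-Stein inequality \cite[Theorem 3.1]{BLM} gives
\begin{equation}\label{eq:ES}
\mathrm{Var}\Big(\sum_j\pi_j\Big)\le\frac{q^2}2\sum_k\E H_k^2\le n^{-1/2+o(1)} .
\end{equation}

We now use the Stein-Chen method. By \cite[Lemma 1.1.1]{BHJ}, the total variation distance from the law of $N$ to the Poisson law of mean $\lambda$ is at most the supremum of $|\E[\lambda f(N+1)-Nf(N)]|$ over the functions $f$ with $\|f\|_\infty\le1$. We have
$$\E[X_kf(N)]=\E[X_k^{[k]}f(N^{[k]})],\qquad\E[\pi_kf(N+1)]=\E[X_k^{[k]}f(N+1)].$$
On $\{X_k^{[k]}=1\}$, we have $N^{[k]}=N+1$ unless $X_k=1$ or $X_j\ne X_j^{[k]}$ for some $j\neq k$. The distance is therefore at most
$$
\E\Big|\sum_k\pi_k-\lambda\Big|+2\sum_k\E\pi_k^2+2\sum_k\sum_{j\ne k}\PP\{Z_k'\le-a,\ X_j\ne X_j^{[k]}\}.
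$$
The first term is at most $n^{-1/4+o(1)}$ by \eqref{eq:ES}, and the second is at most $2nq^2$. In the third, neither $h_j$ nor $h_j^{[k]}$ depends on $Z_j$. Integrating over $Z_j$ first, we bound it by
$$2q\sum_k\E\big[1_{\{Z_k'\le-a\}}H_k\big]\le n^{-3/4+o(1)} .$$
The distance is thus at most $n^{-1/4+o(1)}$.

\subsection{Step 2: Estimate of $\E\pi_k$}
It remains to prove that $\E\pi_k\sim\sqrt e\,\overline\Phi(\alpha\sqrt{c_k})$, uniformly in $k$. Fix $k$, let $\mathcal H=\{z:z_k=0\}$, and let $F(z)=s_k^{(k)}(z)^{-2}=1+O(\eta)$ for $z\in\G$. We first claim that
\begin{equation}\label{eq:variational}
c_k=\min_{z\in\G\cap\mathcal H}\big(\|z\|^2+F(z)\big).
\end{equation}
For $z\in\G\cap\mathcal H$, the vector $y^{(k)}(z)$ is admissible in \eqref{eq:cost}, with cost $\|z\|^2+F(z)$. Conversely, let $y$ be admissible with $\|\zeta(y)\|\le2$. Then $z=\zeta(y)\in\G$ and $y=y(z)$, so $z_k^2\ge F(z)$ by \eqref{eq:sign}. As $F$ does not depend on $z_k$, this proves \eqref{eq:variational}.

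A minimizer $z^*$ has $\|z^*\|^2\le3/2$. It is therefore interior to $\frac12\G$, and $\nabla F(z^*)=-2z^*$.

Let $W$ be a standard Gaussian vector of $\mathcal H$. Since $\overline\Phi(t)\sim e^{-t^2/2}/(t\sqrt{2\pi})$ as $t\to\infty$,
$$
\E\pi_k=\frac{1+o(1)}{\alpha\sqrt{2\pi}}\ \E\big[e^{-\alpha^2F(W/\alpha)/2}\,1_{\{W/\alpha\in\G\}}\big]+O(n^{-11}).
$$
Translate $W$ by $\alpha z^*$, and apply Taylor's formula at $z^*$. The linear term cancels against the change of density, and the last expectation becomes $e^{-\alpha^2c_k/2}\,\E[e^U1_{\mathcal E}]$, where
$$
\mathcal E=\{z^*+W/\alpha\in\G\},\qquad U=-\frac12\int_0^1(1-t)\,D^2F(z^*+tW/\alpha)[W,W]\,dt .
$$
By convexity, $z^*+tW/\alpha\in\G$ on $\mathcal E$, and $\PP(\mathcal E)\ge1-n^{-11}$ by \eqref{eq:good}.

\begin{lemma}\label{lem:hess}
For all $p\ge2$, $\ \|(U-\frac12)1_{\mathcal E}\|_{L^p}\le C\eta p$.
\end{lemma}

\begin{proof}
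Fix $t\in[0,1]$ and put $z=z^*+tW/\alpha$. Write $y,s$ for $y^{(k)}(z),s^{(k)}(z)$, and denote by dots their derivatives at $z$ in the direction $W$. Since $z_k=W_k=0$, we have $\dot y=sW+z\dot s$ and $\ddot y=2W\dot s+z\ddot s$. Differentiating $s^2=Sy^2$ gives
\begin{align}
s\dot s&=S(ysW)+S(yz\dot s),\label{eq:d1}\\
s\ddot s&=S(s^2W^2)+2S\big((sz+y)W\dot s\big)+S(z^2\dot s^2)-\dot s^2+S(yz\ddot s).\label{eq:d2}
\end{align}
For a random vector $u$, let $[u]_p=\max_i\|u_i1_{\mathcal E}\|_{L^p}$. This is finite for $\dot s$ and $\ddot s$, since $\G$ is compact. Minkowski's inequality and \eqref{eq:holder} give
$$[Su]_p\le[u]_p,\qquad[S|zu|]_p\le\eta[u]_p .$$
Standard bounds on Gaussian and chi-square moments give
$$[W]_p\le\sqrt p,\qquad[SW]_p\le\sqrt{p/d},\qquad[SW^2-\ones]_p\le Cp/\sqrt d .$$

On $\mathcal E$, the vectors $y$ and $z$ are bounded, $\|s-\ones\|_\infty\le3\eta$, and $|y_js_j-1|\le C(\eta+|z_j|)$ for $j\ne k$. So \eqref{eq:d1} yields $[\dot s]_p\le C\eta\sqrt p+C\eta[\dot s]_p$, that is $[\dot s]_p\le C\eta\sqrt p$.

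In \eqref{eq:d2}, the first term satisfies $[S(s^2W^2)-\ones]_p\le C\eta p$. The next three have norm at most $C[W]_{2p}[\dot s]_{2p}+C[\dot s]_{2p}^2\le C\eta p$. The last has norm at most $C\eta(1+[\ddot s-\ones]_p)$. Hence $[\ddot s-\ones]_p\le C\eta p$.

Finally, $D^2F(z)[W,W]=-2\ddot s_k/s_k^3+6\dot s_k^2/s_k^4$ is within $C\eta p$ of $-2$ in $L^p(\mathcal E)$. It remains to integrate over $t$.
\end{proof}

Expanding the exponential and using $p^p\le e^pp!$, we obtain $\E[e^{U-1/2}1_{\mathcal E}]=\PP(\mathcal E)+O(\eta)$. Since $c_k\to1$ uniformly,
$$
\E\pi_k=(1+o(1))\,\frac{\sqrt e\,e^{-\alpha^2c_k/2}}{\alpha\sqrt{2\pi}}+O(n^{-11})=(1+o(1))\,\sqrt e\ \overline\Phi(\alpha\sqrt{c_k}).
$$
Thus $\lambda\sim\Lambda_n$, and Theorem \ref{th:window} is proved. \qed

\section{Proofs of Theorem \ref{th:univ} and Proposition \ref{prop:stab}}\label{sec:univ}

As in \cite{AN}, we rely on Bandeira and van Handel's bound on the spectral norm. For sub-Gaussian entries, \cite[Corollary 3.3]{BvH} applied to the hermitization of $M$ gives
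\begin{equation}\label{eq:BvH}
\E\|M\|\le\frac C\alpha\Big(1+\sqrt{\frac{\log n}d}\Big).
\end{equation}
In this section, $C$ may depend on the law of the entries.

\subsection{Proof of Theorem \ref{th:univ}}
The proof is a leave-one-out argument, of the kind used for entrywise eigenvector bounds in \cite{AFWZ}, except that we also leave out whole neighborhoods. By \eqref{eq:BvH}, w.h.p.\ $\|M\|\le\alpha^{-1/2}\le1/2$, and we work on this event. Let $Q=(I-M)^{-1}$ and $\tn{v}=\max_i\sigma_i(v)\le\|v\|/\sqrt d$.

For $K\subset[n]$, let $M_K$ be $M$ with the rows outside $K$ set to zero. Let $x^K=(I-M+M_K)^{-1}\ones$, or $x^K=\ones$ if the inverse does not exist. Then $x^K$ is independent of $M_K$ and equals $1$ on $K$. On our event $\|M-M_K\|\le1/2$, and
\begin{equation}\label{eq:loo}
x-x^K=QM_Kx^K .
\end{equation}

Given $x^K$, the variables $(Mx^K)_i$, $i\in K$, are independent and sub-Gaussian, so that
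$$\E\exp\Big(\frac{\alpha^2\|M_Kx^K\|^2}{C\,\tn{x^K}^2}\Big)\le2^{|K|}.$$
Recall that $d\ge\log n$. By Markov's inequality and a union bound, w.h.p.\ $\|M_Kx^K\|\le C\sqrt d\,\tn{x^K}/\alpha$ for all the sets $K=\I_k$ and $K=\{k\}$. For these sets, \eqref{eq:loo} gives $\tn{x-x^K}\le C\tn{x^K}/\alpha$, and therefore
$$\tn{x-x^K}\le C\tn{x}/\alpha .$$
For $K=\I_k$ we have $\sigma_k(x-\ones)=\sigma_k(x-x^K)$. Hence $\tn{x-\ones}\le C(1+\tn{x-\ones})/\alpha$. This yields $\tn{x-\ones}\le C/\alpha$, and then $\tn{x^{\{k\}}-\ones}\le C/\alpha$ for all $k$.

Now take $K=\{k\}$ in \eqref{eq:loo}:
$$
\alpha(x_k-1)=Q_{kk}\big(Y_k+Y_k'\big),\qquad Y_k'=\alpha\big(M(x^{\{k\}}-\ones)\big)_k .
$$
Given $x^{\{k\}}$, the variable $Y_k'$ is sub-Gaussian with parameter $C\sigma_k(x^{\{k\}}-\ones)$. So w.h.p., for all $k$,
$$|Y_k'|\le C\sqrt{\log n}/\alpha,\qquad|Y_k|\le C\sqrt{\log n},\qquad|Q_{kk}-1|\le2\alpha^{-1/2}.$$
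This proves \eqref{eq:univ}.

If $d/\log n\to\infty$, Cram\'er's moderate deviation theorem \cite[Chapter VIII]{Pet} gives $\PP\{Y_1\le-t\alpha_n^*\}=n^{-t^2+o(1)}$ for each fixed $t>0$. The $Y_k$ are i.i.d., so $\min_kY_k/\alpha_n^*\to-1$ in probability. By \eqref{eq:univ}, $\min_kx_k=1-(1+o_P(1))\alpha_n^*/\alpha_n$, and the last claim follows. \qed

\subsection{Proof of Proposition \ref{prop:stab}}
By the theorem of Takeuchi and Adachi \cite[Theorem 3.2.1]{Tak}, \eqref{eq:LV} has a nonnegative globally stable equilibrium if $D(M-I)+(M-I)^\tran D$ is negative definite for some positive diagonal matrix $D$. This holds as soon as $\|D^{1/2}MD^{-1/2}\|<1$. When $x>0$, that equilibrium is necessarily $x$. So it is enough to find such a $D$ w.h.p.

If $d\to\infty$, then $\|M\|\to0$ in probability by \eqref{eq:BvH}, and we take $D=I$. If $d$ is constant, \eqref{eq:neumann} shows that w.h.p.\ the spectral radius of $|M|$ is less than $1$. The vectors $u=(I-|M|)^{-1}\ones$ and $v=(I-|M|^\tran)^{-1}\ones$ are then positive. Let $D=\diag(v/u)$, $w=\sqrt{uv}$ and $B=D^{1/2}|M|D^{-1/2}$. We have $Bw<w$ and $B^\tran w<w$, so $\|B\|<1$ by Schur's test. Hence $\|D^{1/2}MD^{-1/2}\|<1$. \qed

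\section{Conclusion}\label{sec:conclusion}

For the Gaussian model \eqref{eq:model}, the feasibility threshold is now known on every regular graph, and the feasible equilibrium is globally stable above it. When the degree grows, the graph has no effect at first order, but it does affect the position of the critical window. When the degree is fixed, the graph changes the threshold itself. A large deviation in which the neighbors of a species become more abundant then makes it cheaper to drive that species to extinction.

Two cases are not covered. For non-Gaussian entries with $d<\log n$, we have no result. For fixed $d$, we obtain the threshold but not the critical window, because the Laplace expansion of Section \ref{sec:window} requires $\eta\to0$.

\begin{open}
For fixed $d$, is the number of negative components of $x$ asymptotically Poisson at the threshold? Is its mean of the same order as $\sum_k\overline\Phi(\alpha_n\sqrt{c_k})$?
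\end{open}

\appendix
\section{Bounds on the extinction costs}\label{app:cost}

We prove Lemma \ref{lem:cost}.

\emph{Lower bounds.} Let $y\in\Omega$ with $y_k\le0$. If $d=1$ and $\Delta_{kk}=1$, then $\zeta_k(y)^2=(1+|y_k|)^2/y_k^2>1$, so $c_k\ge1$.

Otherwise, let $r=\|y-(\ones-e_k)\|$ and $\kappa=(1-\Delta_{kk}/d)^{1/2}\in(0,1]$. Then $\sigma_k(y)\le\kappa+r/\sqrt d$, and $\sigma_i(y)\le1+r/\sqrt d$ for all $i$. Using $(y_k-1)^2\ge1+y_k^2$ and then the Cauchy-Schwarz inequality,
$$
\|\zeta(y)\|^2\ \ge\ \frac1{(\kappa+r/\sqrt d)^2}+\frac{r^2}{(1+r/\sqrt d)^2}\ \ge\ \frac{\kappa^{-2}+r^2}{\big(1+r/(\kappa\sqrt d)\big)^2}\ \ge\ \Big(\kappa^2+\frac1{\kappa^2d}\Big)^{-1}.
$$
If $\Delta_{kk}=0$, the right-hand side is $d/(d+1)$. If $\Delta_{kk}=1$, it is $(1+\frac1{d(d-1)})^{-1}$, which is at least $d/(d+1)$ and at least $1-2/d^2$.

\emph{Upper bounds.} For $d=1$, take $y=\ones-(1+t)e_k$. Letting $t\downarrow0$ if $\Delta_{kk}=0$, and $t\to\infty$ if $\Delta_{kk}=1$, we get $c_k\le1$.

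For $d\ge2$ and $t>0$, take $y_k=0$, $y_j=1+t$ for $j\in\I_k\setminus\{k\}$, and $y_j=1$ elsewhere. Then $\sigma_k(y)=\kappa(1+t)$, and $\sigma_j(y)^2\ge1-1/d$ for all $j$. We use $(1+t)^{-2}\le1-2t+3t^2$. If $\Delta_{kk}=0$,
$$
c_k\le\frac1{(1+t)^2}+\frac{d^2t^2}{d-1}\le1-2t+(d+5)t^2 ,
$$
and $t=1/(d+5)$ gives $c_k\le1-1/(d+5)$. If $\Delta_{kk}=1$,
$$
c_k\le\frac d{d-1}\big(1-2t+(d+2)t^2\big),
$$
and $t=1/(d+2)$ gives $c_k\le1+\frac2{(d-1)(d+2)}\le1+\frac2{d^2}\le\frac32$. \qed

\end{document}
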